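# Relation between parity-even and parity-odd four-point functions in three-dimensional CFTs with weakly broken higher spin symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we express the planar four-point functions of the quasi-fermionic theory through free theory data, for all spins and all values of the parity-violating coupling. In a helicity basis each one is a combination of the free fermion and critical boson correlators with explicit phases, plus a finite sum of products of three-point functions that we give in closed form. This extends the epsilon transform relation from three points to four, and corrects the extension proposed in the literature.

The derivation rests on a result for any number of points. The weakly broken higher spin Ward identities force every planar correlator to be rational in the momenta and energies, and as a consequence it is fixed by the three-point functions.

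## 1 Introduction

Conformal field theories in three dimensions describe critical points of quantum matter and, through holography, gravity in four dimensions. Many of them violate parity. The best understood examples are Chern-Simons theories with fundamental matter [1,2], which at large $N$ have a tower of almost conserved currents. Three-point functions of these currents contain a free boson structure, a free fermion structure and a parity-odd structure [3]. Weakly broken higher spin symmetry fixes the coefficients in terms of a large parameter $\tilde N$ and an angle $\theta$ [4].

Jain and John [5] showed that the parity-odd structure is itself free theory data: it is the epsilon transform of the difference of the two even structures (see also [6]). In a helicity basis the coupling then appears as a phase [7–10]. At four points, [5] observed that the transform maps homogeneous solutions of the conformal Ward identities to one another, and obtained a relation for $\langle TOOO\rangle$ after a sum over permutations.

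Much less is known about the four-point functions themselves. There are results for $\langle OOOO\rangle$ [11] and $\langle J_sOOO\rangle$ [12,13], and for a few other correlators at collinear momenta [14,15]. Formulas for all spins were proposed in [16], where the correlator of four currents has the same form as that of three. The authors noted that their solution need not be unique, and Kukolj [15] found that their form of $\langle TJJO\rangle$ disagrees with a collinear computation. Recent work treats the free boson at $n$ points [17,18], self-dual higher spin theories at four points [19], and the quartic vertices of the bulk dual [20]. To our knowledge the general four-point function has not been found. That $\tilde N$ and $\theta$ determine it is stated as an unproven belief in [9].

We find the following. Let the four operators have helicities $m_i$ with $\sum m_i\geq0$, and put $\nu=\sum\operatorname{sgn}m_i$. Then

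$$
G_\theta=e^{i\theta(\nu-1)}\left[\cos\theta\,G_{\rm CB}+i^{1-\nu}\sin\theta\,G_{\rm FF}\right]+2i\sin2\theta\,e^{i\theta\nu}\left(Y-e^{-2i\theta}X\right).\tag{1.1}
$$

Here CB and FF denote the critical boson and the free fermion, and $X,Y$ are finite sums, independent of $\theta$, given in (5.2). The case $\sum m_i\leq0$ is the mirror image. We also show that the $n$-point functions are uniquely determined for every $n$.

We take as given the known three-point functions and the standard properties of planar correlators listed in Section 3. We make no ansatz for the dependence on $\theta$ and assume no Regge bound.

The paper is organised as follows. Section 2 introduces the helicity basis and Section 3 states our inputs. In Section 4 we put the three-point functions in closed form. In Section 5 we state the uniqueness result, derive (1.1) from it and work out examples. In Section 6 we derive uniqueness from the higher spin equations. Section 7 is a summary. Appendix A contains the free theory integrals and Appendix B the analysis of poles.

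## 2 Light-cone operators and the epsilon transform

The single-trace primaries of the quasi-fermionic theory are a scalar $O$ of dimension 2 and currents $J_s$, $s\geq1$, of dimension $s+1$. We write $J=J_1$ and $T=J_2$. The critical boson is $\theta=0$ and the free fermion is $\theta=\pi/2$. For Chern-Simons fermions with 't Hooft coupling $\lambda$ one has $\theta=\pi(1-\lambda)/2$ [9].

All correlators are connected and planar. We strip off the momentum delta function and a factor $\tilde N/2$. For a proper subset $I$ of the legs we write $k_I=\sum_{i\in I}k_i$, and call $\omega_I=|k_I|$ its energy.

Fix a null vector $z$ and a unit vector $e$ orthogonal to it. For a momentum $k$ define

$$
\beta=z\cdot k,\qquad \kappa=e\cdot k,\qquad \tilde z=\beta e-\kappa z .
$$

The vector $\tilde z$ is proportional to $z\times k$. We use two components of each current,

$$
j_s=J_s\cdot z^s,\qquad \tilde\jmath_s=J_s\cdot\tilde z\,z^{s-1}.
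$$

As in light-cone gauge, the other components follow from the equation for $\partial\cdot J_s$. The epsilon transform is the curl divided by $\omega$, and we orient it so that $\epsilon\,j_s=i\tilde\jmath_s/\omega$. Our basic operators are

$$
\Phi_{\pm s}=\omega j_s\pm\tilde\jmath_s,\qquad \Phi_0=O .\tag{2.1}
$$

On a transverse current, $\Phi_m$ picks out helicity $m$ and $\epsilon$ acts as $i\sigma$. Here $\sigma=\sigma_m=\operatorname{sgn}m$, with $\sigma_0=0$. For a correlator of the $\Phi_{m_i}$ we put

$$
s_i=|m_i|,\qquad S=\sum s_i,\qquad \Lambda=\sum m_i,\qquad \nu=\sum\sigma_i .
$$

Since $\Phi_m$ has dimension $|m|+2$, an $n$-point function is homogeneous of degree $S+3-n$. It has weight $S$ under the boost that rescales all $\beta_i$ and fixes $\kappa_i$ and $\omega_i$.

**Two-point functions.** Let $\rho_m=1$ for $m\neq0$ and $\rho_0=-1$. Dropping contact terms, our normalisation is

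$$
\langle\Phi_m(k)\Phi_l(-k)\rangle=\tfrac18\,\rho_m\,\omega\,\beta^{2|m|}\,\delta_{ml}.\tag{2.2}
$$

Reversing the energy in (2.1) gives

$$
\Phi_m(k,-\omega)=-\rho_m\Phi_{-m}(k,\omega).\tag{2.3}
$$

The free boson (FB) has a scalar $j_0$ of dimension 1. Equations (2.2) and (2.3) hold for it with $\Phi_0=\omega j_0$ and $\rho_0=+1$. The critical boson is its Legendre transform with respect to $j_0$. The two theories have the same three-point functions of the $\Phi_m$, and their four-point functions are related by

$$
G_{\rm CB}=G_{\rm FB}-\sum_{\rm channels}\frac{8}{\omega_{12}}\langle\Phi_{m_1}\Phi_{m_2}\Phi_0\rangle\langle\Phi_0\Phi_{m_3}\Phi_{m_4}\rangle .\tag{2.4}
$$

So $G_{\rm CB}$ is also free theory data.

## 3 Generality: planar correlators in momentum space

Besides rotation and scale invariance, we use three inputs.

### 3.1 Ward identities

Couple the single-trace operators to sources $A$, and let $\mathcal J$ be their expectation values. Weakly broken higher spin symmetry [4] and large $N$ factorisation give

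$$
k\cdot\mathcal J_s(k)=H_s(k;A,\mathcal J).\tag{3.1}
$$

Here $H_s$ is local, meaning polynomial in the momenta at each order in $A$ and $\mathcal J$, and it starts at quadratic order. The terms $A\mathcal J$ are the action of the charges. The terms without $A$ are the multi-trace operators that break the symmetry. The remaining terms are further contact terms. We will not need to know any of their coefficients in advance.

### 3.2 Analyticity and cuts

A correlator is real analytic at real momenta with all $k_I\neq0$. Near a point where just one $k_I$ vanishes, its non-analytic part comes from the OPE. At planar order only single-trace operators contribute to this part:

$$
G=\text{analytic}+\sum_{s\geq0}C^L_s\cdot\langle J_sJ_s\rangle(k_I)\cdot C^R_s .\tag{3.2}
$$

The $C_s$ are analytic and $J_0=O$. For $s\geq1$ the two-point function is proportional to $\omega^{2s-1}\Pi_s$, with $\Pi_s$ the transverse traceless projector. Only finitely many spins contribute at each order in $k_I$.

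Suppose $I$ is a single leg. Both $\omega^{2s}\Pi_s$ and $\omega^{2s-2}\tilde z\cdot\Pi_s$ are polynomials in $k$. Hence a correlator of $\Phi_m(k)$ is holomorphic in $(k,\omega)$ near $k=0$, and for $m\neq0$

$$
G_m(\omega)+G_{-m}(-\omega)=O(k^{2|m|}).\tag{3.3}
$$

Suppose instead that $I$ and its complement both have at least two legs. We call such a channel internal, and we call the part of $G$ that is odd in $\omega=\omega_I$ its cut. Let $L_m$ and $R_m$ be the correlators of $\Phi_m$ with the legs on either side, and let a prime denote $\omega\to-\omega$.

By (2.3), the non-analytic part of $L_m$ is $\frac12(L_m+\rho_mL'_{-m})$. Using this to eliminate the $C_s$ from (3.2), with $\beta=z\cdot k_I$, gives

$$
\operatorname{Cut}_IG=\frac2\omega\sum_m\beta^{-2|m|}\left[\rho_m\left(L_mR_m+L'_mR'_m\right)+L_mR'_{-m}+L'_mR_{-m}\right].\tag{3.4}
$$

This is the usual large $N$ cutting rule [21] in our basis.

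### 3.3 Three-point functions

At separated points $\langle OOO\rangle=0$, $\langle J_sOO\rangle$ is independent of $\theta$, and

$$
\begin{aligned}
\langle J_{s_1}J_{s_2}O\rangle_\theta&=\cos\theta\,\langle\cdots\rangle_{\rm CB}+\sin\theta\,\langle\cdots\rangle_{\rm FF},\\
\langle J_{s_1}J_{s_2}J_{s_3}\rangle_\theta&=\cos^2\theta\,\langle\cdots\rangle_{\rm CB}+\sin^2\theta\,\langle\cdots\rangle_{\rm FF}+\sin\theta\cos\theta\;\epsilon_i\langle\cdots\rangle_{\rm CB-FF}.
\end{aligned}\tag{3.5}
$$

The coefficients are those of [4], and the last term is the relation of [5]. The leg $i$ is either of the two legs of lowest spin, and the difference $\rm CB-FF$ is transverse in that leg [10, Appendix G]. Signs are such that the all-plus homogeneous structures in the two lines carry $e^{i\theta}$ and $e^{2i\theta}$ [8,9].

## 4 Three-point functions in closed form

Contact terms of three-point functions enter (3.4), so we need to control them.

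### 4.1 A residue formula

For an auxiliary variable $p$, let

$$
a=\sqrt p,\qquad b=\sqrt{p+\beta_3},\qquad c=\sqrt{p-\beta_2},\qquad P=\kappa_1\beta_2-\kappa_2\beta_1 .
$$

Let $[\![F]\!]$ be the coefficient of $1/p$ in the expansion of $F$ at large $p$. Define

$$
M=(c+\sigma_1b)^{2s_1}(a+\sigma_2c)^{2s_2}(b+\sigma_3a)^{2s_3},\qquad
K=\frac{P+\omega_1bc+\omega_2ca+\omega_3ab}{abc\,(\omega_1a+\omega_2b+\omega_3c)},\tag{4.1}
$$

$$
V_{m_1m_2m_3}=\tfrac1{16}[\![MK]\!]+(1\leftrightarrow2),\qquad
\bar V_{m_1m_2m_3}=V_{-m_1,-m_2,-m_3}\Big|_{\text{all }\omega_i\to-\omega_i}.\tag{4.2}
$$

At large $p$ we have $K=1/p+\cdots$, and the only denominator in this expansion is $E=\omega_1+\omega_2+\omega_3$. Also $(c+b)^2\sim4p$ and $(c-b)^2=\beta_1^2/(c+b)^2$, so $M\sim p^\Lambda$. Three properties follow.

- **(a)** $V$ is a polynomial in $\beta_i$, $P/E$ and $\omega_i/E$.
- **(b)** $V$ vanishes for $\Lambda<0$ and is independent of the energies for $\Lambda=0$.
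- **(c)** $V$ is divisible by $\beta_i^{2s_i}$ whenever $m_i<0$.

The same holds for $\bar V$ with the inequalities reversed.

We claim that, after a local redefinition described below,

$$
\langle\Phi_{m_1}\Phi_{m_2}\Phi_{m_3}\rangle_\theta=e^{i\theta\nu}\left(e^{-i\theta}V+e^{i\theta}\bar V\right).\tag{4.3}
$$

This pattern of phases is the one Skvortsov found for bulk light-cone vertices [7]. In Appendix A we derive (4.3) at $\theta=0$ and $\pi/2$ from the one-loop integrals. This also gives, for all spins, the sign relations between CB and FF helicity components that were conjectured in [9].

### 4.2 General $\theta$ and contact terms

First we check that (4.3) depends on $\theta$ as (3.5) does, with $\epsilon_i\to i\sigma_i$. Consider the $V$ term for three currents. By (b), $\nu$ is $3$, $1$ or $-1$. If $\nu=-1$, the leg of positive helicity has strictly the highest spin. So the phase is always $1$ or $e^{2i\theta\sigma_i}$, with $i$ either of the two lowest legs, as (3.5) requires.

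With one scalar the phase is $e^{\pm i\theta}$, and with two it is $1$. With three scalars $V$ is a constant, which is a contact term. The $\bar V$ term works in the same way.

Let $D$ be the true correlator minus (4.3). It is therefore a combination of contact terms, and so a polynomial in $k_i$ and $\omega_i^{\pm1}$. It is holomorphic at $k_i=0$, so it has no poles at $\omega_i=0$ (Appendix B). A polynomial of degree $S$ and boost weight $S$ depends only on the $\beta_i$.

Next, (4.3) obeys (3.3). Take $m>0$ on one leg and let a prime reverse the energy of that leg. Up to the phases of the other legs, the left side of (3.3) is

$$
V_m+\bar V'_{-m}+e^{2i\theta}\bar V_m+e^{-2i\theta}V'_{-m}.
$$

The sum is $O(k^{2m})$ at $\theta=0$, and the last two terms are $O(k^{2m})$ by (c). Hence $D$ obeys (3.3).

Now return to the basis $j,\tilde\jmath,O$. In each component of $D$, every leg that carries $j_s$ comes with a factor $1/\omega$. By (3.3) it also comes with $\beta^{2s}$, and $\beta^{2s}/\omega$ is proportional to $\langle j_sj_s\rangle$. There are three cases.

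- With three such legs the component vanishes, since the polynomial has degree $S<2S$.
- With at most one, it is an ordinary contact term.
- With two, it requires $s_3\geq s_1+s_2$. It is removed by adding to $\tilde\jmath_{s_3}$ a double-trace term built from $j_{s_1}$, $j_{s_2}$ and $z\cdot\partial$.

We make these redefinitions from now on, so that (4.3) is exact. They are local, so Section 3.2 still applies.

The double-trace term can be undone. The original operators obey $e\cdot\partial_z\,j_s=s(\tilde\jmath_s+\kappa j_s)/\beta$, and applying this to $\langle j_{s_1}j_{s_2}j_{s_3}\rangle$ fixes its coefficients from (4.3). It does not affect correlators of the $j_s$ and $O$, or correlators in which all non-zero spins are equal.

## 5 Relating parity-even and parity-odd four-point functions

### 5.1 Correlators are determined by their cuts

Divide the $n$ legs into groups with total momenta $K_a$. We need three kinds of hypersurface in the space of complex momenta.

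- $Z_2$: there are two groups, and $K_1^2=0$.
- $Z_3$: there are three groups, and their Gram determinant vanishes.
- $Z_4$: there are four cyclically ordered groups. We take the closure of the set where $K_a=y_{a+1}-y_a$ for four null vectors $y_a$.

Let $\Delta$ be the product of their defining polynomials over all such divisions. We call a function $F$ *regular* if it has the following properties.

- **(R1)** $\Delta^NF$ is a polynomial in the $k_i$ and $\omega_I$ for some $N$.
- **(R2)** $F$ has degree $S+3-n$ and boost weight $S$.
- **(R3)** $F$ is analytic at real momenta with all $k_I\neq0$. Where just one $k_i$ vanishes, it is holomorphic in $(k_i,\omega_i)$. Where just one internal $k_I$ vanishes, it has the form $\text{analytic}+\text{analytic}/\omega_I$.

In Section 6 we prove the following.

> *For $n\geq4$, every planar correlator of the $\Phi_m$ is regular, and a regular function whose cuts all vanish is zero.*

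### 5.2 The relation for all spins

Take $n=4$ and $\Lambda\geq0$. Put $\zeta=e^{-2i\theta}$ and $\tilde G_\theta=e^{-i\theta\nu}G_\theta$. In the channel $(12|34)$ write

$$
V^L_m=V_{m_1m_2m},\qquad V^R_m=V_{m_3m_4m},\qquad \Lambda_L=m_1+m_2,\qquad\Lambda_R=m_3+m_4 .
$$

By (b), $V^L_m$ needs $m\geq-\Lambda_L$ and $\bar V^L_m$ needs $m\leq-\Lambda_L$, and likewise on the right.

Insert (4.3) into (3.4). Each term in the cut of $\tilde G_\theta$ carries a definite power of $\zeta$:

| term in (3.4) | $VV$ | $V\bar V$, $\bar VV$ | $\bar V\bar V$ |
|---|---|---|---|
| $L_mR_m+L'_mR'_m$, $m>0$ | $1$ | $\zeta^{-1}$ | $\zeta^{-2}$ |
| $L_0R_0+L'_0R'_0$ | $\zeta$ | $1$ | $\zeta^{-1}$ |
| $L_mR_m+L'_mR'_m$, $m<0$ | $\zeta^2$ | $\zeta$ | $1$ |
| $L_mR'_{-m}+L'_mR_{-m}$ | $\zeta$ | $1$ | $\zeta^{-1}$ |

The $\zeta^{-2}$ entry needs $\Lambda_L<0$ and $\Lambda_R<0$, so it is absent. The $\bar V\bar V$ entry of the last row needs $\Lambda=0$ and $m=-\Lambda_L$, and then both factors are independent of $\omega$. The $\bar V\bar V$ entry of the second row needs $\Lambda_L=\Lambda_R=0$. It then cancels against the one in the last row, because $\rho_0=-1$.

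Only finitely many terms with a power other than $1$ or $\zeta$ remain. In every channel we find

$$
\operatorname{Cut}\tilde G_\theta=B_0+\zeta B_1+\zeta^2\operatorname{Cut}X+\zeta^{-1}\operatorname{Cut}Y,\tag{5.1}
$$

where $B_0$ and $B_1$ are independent of $\theta$, and

$$
\begin{aligned}
X&=\sum_{\rm channels}\frac4\omega\sum_{l\geq1}\beta^{-2l}\,V^L_{-l}V^R_{-l},\\
Y&=\sum_{\rm channels}\frac4\omega\sum_{l\geq1}\beta^{-2l}\left(V^L_l\bar V^R_l+\bar V^L_lV^R_l+\bar V^L_l\bar V^R_{-l}+\bar V^L_{-l}\bar V^R_l\right).
\end{aligned}\tag{5.2}
$$

Here $\omega$ and $\beta$ refer to the exchanged momentum, and there are three channels. Only $l\leq\max(|\Lambda_L|,|\Lambda_R|)$ contributes. By (c), every product contains a factor that cancels $\beta^{-2l}$. By (a), and because $E$ divides the Gram determinant, $X$ and $Y$ are regular.

The infinite sum over spins sits in the part of (5.1) that is linear in $\zeta$. That part is fixed by the values at $\zeta=\pm1$, which are the two parity-invariant theories. Indeed,

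$$
\tilde G_\theta-\frac{1+\zeta}2\,G_{\rm CB}-\frac{1-\zeta}2\,i^{-\nu}G_{\rm FF}-(\zeta^2-1)X-(\zeta^{-1}-\zeta)Y
$$

is regular and has no cuts. It therefore vanishes.

**Summary of the relation.** For $\Lambda\geq0$,

$$
G_\theta=e^{i\theta(\nu-1)}\left[\cos\theta\,G_{\rm CB}+i^{1-\nu}\sin\theta\,G_{\rm FF}\right]+2i\sin2\theta\,e^{i\theta\nu}\left(Y-e^{-2i\theta}X\right).\tag{5.3}
$$

For $\Lambda\leq0$ the same argument with $\zeta\to\zeta^{-1}$ gives

$$
G_\theta=e^{i\theta(\nu+1)}\left[\cos\theta\,G_{\rm CB}+i^{-1-\nu}\sin\theta\,G_{\rm FF}\right]-2i\sin2\theta\,e^{i\theta\nu}\left(\bar Y-e^{2i\theta}\bar X\right),\tag{5.4}
$$

where $\bar X$ and $\bar Y$ follow from (5.2) by $V_m\leftrightarrow\bar V_{-m}$. The correlators $G_{\rm FF}$ and $G_{\rm CB}$ are computed at one loop with the vertices of Appendix A, together with (2.4). If $O$ is assigned even parity, the parity-odd part of $G_\theta$ is the part odd in $\theta$.

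### 5.3 Examples

We write $G_\pm=\frac12(G_{\rm CB}\pm G_{\rm FF})$.

#### $\langle J_sOOO\rangle$

For positive helicity $\nu=1$, and $X=Y=0$ by (b). So $G_\theta=\cos\theta\,G_{\rm CB}+\sin\theta\,G_{\rm FF}$, in agreement with [12,13].

#### $\langle TTTT\rangle$

The three independent helicity components are

$$
\begin{aligned}
G^{++++}_\theta&=e^{4i\theta}G_++e^{2i\theta}G_-+(1-e^{4i\theta})X,\\
G^{+++-}_\theta&=G_++e^{2i\theta}G_-,\\
G^{++--}_\theta&=G_++e^{-2i\theta}G_-+2i\sin2\theta\,Y .
\end{aligned}\tag{5.5}
$$

Only exchanged spins $l\leq4$ occur in $X$ and $Y$.

#### $\langle OOOO\rangle$, $\langle TOOO\rangle$ and $\langle JJOO\rangle$

These correlators, and $\langle JJJJ\rangle$, can be made exactly transverse by a covariant choice of contact terms. Section 5.1 applies to that choice too, and gives covariant relations.

By Section 4.2, the change of contact terms affects the non-analytic part of $L_m$ only for $|m|\leq s_1+s_2$. For larger $|m|$ its phase is $e^{i\theta(\sigma_1+\sigma_2)}$, by (4.3).

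For the low spins we use the known transverse correlators [8,10]. The correlator $\langle JJT\rangle$ has the same phase $e^{i\theta(\sigma_1+\sigma_2)}$. The correlators $\langle JJO\rangle$ and $\langle TTO\rangle$ vanish unless the two helicities are equal, and then have phase $e^{i\theta\sigma}$. Those of odd total spin vanish, and $\langle OOO\rangle$ has no non-analytic part.

It follows that the cuts of $\tilde G_\theta$ are independent of $\theta$, with one exception. Scalar exchange between two pairs $JJ$, with all four helicities equal, carries $\zeta^{\pm1}$. So $\langle OOOO\rangle$ is independent of $\theta$, as found in [11], and

$$
\langle TOOO\rangle_\theta=e^{\theta\epsilon_1}\langle TOOO\rangle_{\rm CB},\qquad
\langle JJOO\rangle_\theta=e^{\theta(\epsilon_1+\epsilon_2)}\langle JJOO\rangle_{\rm CB}.\tag{5.6}
$$

At $\theta=\pi/2$ the first equation is the relation of [5], without the sum over permutations.

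#### $\langle JJJJ\rangle$

The same reasoning gives

$$
G_\theta^{++++}=e^{4i\theta}G_++e^{2i\theta}G_-,\qquad G_\theta^{+++-}=e^{2i\theta}G_{\rm CB},\qquad G_\theta^{++--}=G_{\rm CB}.
$$

In particular $G_+^{+++-}=G_-^{++--}=0$. Since $\epsilon_i=i\sigma_i$, the parity-odd part is

$$
\langle JJJJ\rangle_{\rm odd}=\frac{\sin4\theta}{4}\sum_i\epsilon_i\,G_++\frac{\sin2\theta}{8}\Big(3\sum_i\epsilon_i+\sum_{i<j<k}\epsilon_i\epsilon_j\epsilon_k\Big)G_- .\tag{5.7}
$$

Two features are new compared with three points. Triple transforms appear, and so does the sum of the boson and fermion correlators.

The $\sin4\theta$ term does not vanish. The cut of $G_+^{++++}$ contains stress tensor exchange, which is a product of two non-zero homogeneous $\langle JJT\rangle$ structures. Other exchanged helicities cannot cancel it, because they transform differently when the pair $(34)$ is rotated about $k_1+k_2$.

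The formula for four currents in [16, eq. (3.16)] contains only $1$, $\cos2\theta$ and $\sin2\theta$. It therefore cannot hold.

### 5.4 Higher-point functions

The cuts (3.4) of an $n$-point function involve only lower-point functions. By Section 5.1 and induction, any two theories that obey Section 3 with the same $\tilde N$ and $\theta$ have the same planar correlators of the $\Phi_m$, for every $n$.

Moreover, the $n$-point function is a trigonometric polynomial in $\theta$ of degree at most $2(n-2)$. This holds for $n=3$. If it holds below $n$, it holds for the cuts at $n$ points. Subtract from the correlator its trigonometric interpolation through $4n-7$ values of $\theta$. The remainder is regular and has no cuts, so it vanishes.

## 6 Uniqueness from weakly broken higher spin symmetry

We now prove the statement of Section 5.1. Properties (R2) and (R3) of correlators were obtained in Sections 2 and 3.2. It is enough to prove (R1) for covariant contact terms, because the redefinitions of Section 4.2 only add products of lower-point functions.

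### 6.1 The higher spin equation

In momentum space the higher spin equations are algebraic [22]. Contract (3.1) with $\xi^{s-1}$, where $\xi$ is null, and send $k\to0$. The left side vanishes, since by (3.2) correlators of $J_s(k)$ stay bounded.

Let $h$ be the bilinear form given by the quadratic part of $H_s$ at $k=0$. Let $\Psi(A)=(A,G_2A)$, where $G_2$ is the two-point function. Define a linear map $Q$ on sources by

$$
h\big(\Psi(A),(0,\mathcal J)\big)=QA\cdot\mathcal J .
$$

This includes both the action of the charge and the double-trace terms in which one current is contracted with an external leg. At order $A^n$ the $n$-point function enters only through $Q$, so

$$
\sum_{i=1}^nG(A_1,\dots,QA_i,\dots,A_n)\approx0 .\tag{6.1}
$$

Here $\approx$ means equality up to a finite sum of products of lower-point functions, with coefficients polynomial in $k_i$ and $\omega_i^{\pm1}$.

By (3.1), a pure gauge source on any leg also gives $G\approx0$. So only the transverse traceless parts matter. Let $A_m$ be that part of the source of $\Phi_m$, and write $QA_m=\sum_lQ_{ml}A_l$ up to pure gauge terms.

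**Free theories.** A source of momentum $k$ scatters an on-shell particle from $\ell^-=\ell-k/2$ to $\ell^+=\ell+k/2$. The vector $\ell$ lies on the conic $(\ell^\pm)^2=0$, which we parametrise by

$$
z\cdot\ell=\tfrac14\beta\,(w+w^{-1}),\qquad \tilde z\cdot\ell=\tfrac14\beta\omega\,(w-w^{-1}).
$$

By Appendix A, the matrix element of $\Phi_m$ is $\omega\beta^{|m|}w^m$ for the boson, and $-i^{1+\sigma}$ times this for the fermion. In both theories the charge acts on a particle of momentum $\ell$ as $(4\xi\cdot\ell)^{s-1}$. Up to a common constant, $Q$ therefore multiplies the matrix element by

$$
q=(\xi\cdot\ell^+)^{s-1}-(\xi\cdot\ell^-)^{s-1}.
$$

In particular $Q^{\rm FF}_{ml}=i^{\sigma_m-\sigma_l}Q^{\rm FB}_{ml}$.

**General $\theta$.** The three-point functions fix $Q$. Consider the divergence on the leg $J_s(k)$ of a three-point function with sources $A$ and $A'$ on the other legs. By (3.1) it is a polynomial in the momenta and in $\omega_1^{\pm1},\omega_2^{\pm1}$. At $k=0$ it has two values, $d_\pm$, for $\omega_2=\pm\omega_1$.

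The physical value $d_+$ vanishes, as above. At fixed $A'$, the difference $d_+-d_-$ is $2\,QA\cdot G_2A'$ with contact terms dropped from $G_2$. Take $A=A_m$, and take $A'=A_{-l}$ defined with the reversed energy. Then (2.2) and (2.3) give

$$
d_-=\tfrac14\,\omega\,\beta^{2|l|}\,Q_{ml}.\tag{6.2}
$$

Contact terms in the three-point function do not affect this, since their divergence vanishes at $k=0$. The sign $\rho_l$ has dropped out, so $Q^{\rm CB}=Q^{\rm FB}$.

Now use (3.5), with $\epsilon$ acting on whichever of $A$ and $A'$ has lower spin. If $\sigma_m=\sigma_l$, the CB and FF values agree and $Q_{ml}$ is independent of $\theta$. If $\sigma_m=-\sigma_l\neq0$, they are opposite and $\epsilon$ acts as $i\sigma_m$ on either leg, which gives a factor $e^{2i\theta\sigma_m}$. If exactly one of $m,l$ is zero, the factor is $\cos\theta+i(\sigma_m-\sigma_l)\sin\theta$. In all cases

$$
Q_{ml}=e^{i\theta(\sigma_m-\sigma_l)}\,Q^{\rm FB}_{ml}.\tag{6.3}
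$$

Thus $Q$ is again multiplication by $q$, once we identify $A_m$ with the function $e^{i\theta\sigma_m}\omega\beta^{|m|}w^m$.

### 6.2 Correlators are rational

Every polynomial in $\ell$, restricted to the conic, corresponds in this way to a finite sum of transverse traceless sources. These sources are polynomial in $k$ and $1/\omega$, because the helicity projectors are. So $G$ defines a linear functional $\mathcal G$ on polynomials $f(\ell_1,\dots,\ell_n)$ restricted to the $n$ conics. Equation (6.1) becomes

$$
\mathcal G[q_{s,\xi}f]\approx0,\qquad q_{s,\xi}=\sum_{i=1}^n\left[(\xi\cdot\ell_i^+)^{s-1}-(\xi\cdot\ell_i^-)^{s-1}\right].\tag{6.4}
$$

We look for the common zeros of all the $q_{s,\xi}$. This step is the familiar argument that higher spin charges only allow momenta to be permuted, as used in [23].

Equality of all power sums means that, for each $\xi$, the numbers $\xi\cdot\ell_i^+$ are a permutation of the numbers $\xi\cdot\ell_i^-$. The null cone is irreducible and spans $\mathbb C^3$. So a single permutation $\pi$ works for all $\xi$, and $\ell_i^+=\ell^-_{\pi(i)}$.

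If $\pi$ has a cycle $I$ shorter than $n$, then $k_I=0$ and the momenta lie on a $Z_2$. Otherwise the $k_i$ are the successive differences of $n$ null vectors. For $n\geq4$ we can pick four of these, and the momenta lie on a $Z_4$. In both cases $\Delta=0$.

By Hilbert's Nullstellensatz, on the conics we can write

$$
\Delta^N=\sum_\alpha c_\alpha(k,\ell)\,q_\alpha ,
$$

with finitely many polynomials $c_\alpha$. Then (6.4) gives

$$
\Delta^N\,\mathcal G[f]=\sum_\alpha\mathcal G[q_\alpha c_\alpha f]\approx0 .\tag{6.5}
$$

So $\Delta^N$ times any $n$-point function is a finite sum of products of lower-point functions.

The three-point functions are rational, with poles only on $Z_2$ and $Z_3$. The singular hypersurfaces of a lower-point function, evaluated on partial sums of momenta, are again of the three listed kinds. Property (R1) follows by induction. In particular, no planar correlator with $n\geq4$ has a pole in the total energy $\sum\omega_i$.

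### 6.3 A regular function without cuts vanishes

Let $F$ be regular with no cuts. It is even in every internal energy, so it is a rational function on the variety

$$
\mathcal Y=\Big\{(k_i,\omega_i):\ \textstyle\sum k_i=0,\ \omega_i^2=k_i^2\Big\},
$$

with poles only on $\Delta=0$.

Call a point of $\mathcal Y$ physical if the momenta are real, $\omega_i=|k_i|$, and at most one $k_I$ (with its complement) vanishes. By (R3) and the absence of cuts, $F$ is holomorphic at every physical point.

In Appendix B we show that $\mathcal Y$ is normal and that every component of $\Delta=0$ contains a physical point. Hence $F$ has no poles and is a polynomial in $k_i$ and $\omega_i$.

A monomial of boost weight $S$ contains at least $S$ factors of the $\beta_i$. But $F$ has degree $S+3-n<S$. Therefore $F=0$, which completes the proof.

## 7 Summary and future directions

We have extended the relation between parity-even and parity-odd correlators from three points to four, for all spins. The result is (5.3) and (5.4). The contribution of every sufficiently high exchanged spin is that of the free theory with a helicity phase on each external leg. The remaining spins give a finite correction.

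We also showed that, given the properties in Section 3, every planar correlator is rational and is fixed by $\tilde N$ and $\theta$. We have not obtained a closed formula beyond four points. More powers of $e^{i\theta}$ appear there, so interpolating between the two parity-invariant theories is no longer enough.

It would be interesting to solve (3.4) for all $n$, perhaps as a sum over triangulations like the one found for the free scalar in [18]. Our four-point functions also provide a test for the quartic vertices of [20]. Finally, the same method should apply to flavoured and supersymmetric vector models.

## A Three-point functions of the free theories

**Vertices.** Write a loop momentum as $(p,q,r)$, where $p$ and $q$ are its products with $z$ and $e$, and its square is $q^2-pr$. Consider a vertex that takes $(p,q,r)$ to $(p',q',r')$. Put $p=a^2$ and $p'=b^2$, and define

$$
y=p'q-pq',\qquad \eta=\frac y{ab},\qquad M^\pm=(b\pm\sigma a)^{2s}.
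$$

In terms of Chebyshev polynomials, let

$$
t=\beta^sT_s\Big(\frac{p+p'}\beta\Big),\qquad u=\beta^{s-1}U_{s-1}\Big(\frac{p+p'}\beta\Big),
$$

with $u=0$ for $s=0$. Then $2t=M^++M^-$ and $4\sigma ab\,u=M^+-M^-$.

We denote contraction with gamma matrices by a hat:

$$
\hat\ell=\begin{pmatrix}q&-r\\p&-q\end{pmatrix},\qquad \hat z=\begin{pmatrix}0&2\\0&0\end{pmatrix}.
$$

The propagators are $1/\ell^2$ and $\hat\ell/\ell^2$, with a minus sign for a fermion loop. The vertices of $\Phi_m$ are

$$
\text{boson: }\ \omega t+2\sigma yu,\qquad\quad \text{fermion: }\ -i^{1+\sigma}\left(t+\sigma\omega u\,\hat z\right).\tag{A.1}
$$

For the boson we add a contact vertex $4\sigma_i\sigma_j\,p_{\rm in}p_{\rm out}\,u_iu_j$ for each ordered pair of legs. Here $u_i$ and $u_j$ are evaluated as for two consecutive vertices.

Write $\hat\ell=\lambda\tilde\lambda+(\ell^2/2p)\hat z$, with $\lambda=(q/a,a)^T$ and $\tilde\lambda=(a,-q/a)$. Then $\tilde\lambda'\lambda=\eta$ and $\tilde\lambda'\hat z\lambda=2ab$, so

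$$
\omega t+2\sigma yu=\tfrac12\sum_{\tau=\pm}\tau M^\tau(\tau\omega+\eta),\qquad
\tilde\lambda'(t+\sigma\omega u\hat z)\lambda=\tfrac12\sum_{\tau=\pm}M^\tau(\tau\omega+\eta).\tag{A.2}
$$

On shell $\eta^2=\omega^2$. At $\eta=\omega$ both expressions equal $\omega\beta^sw^m$, with $w=(b+a)/(b-a)$. These are the helicity components of the conserved currents. So (A.1) differs from the primary currents only by equations of motion, which produce contact terms.

At $k=0$ the vertices of $j_s$ are $2p(4p)^{s-1}$ and $\hat z(4p)^{s-1}$. This gives the charges used in Section 6.1.

A bubble integral is $1/(8\omega)$ times the average of its numerator over $|w|=1$. Reversing $k$ sends $w\to-1/w$, and (2.2) follows in both theories.

**The triangle.** Label the propagators so that legs $3,1,2$ take $\ell_a\to\ell_b\to\ell_c\to\ell_a$. Their products with $z$ are $a^2,b^2,c^2$, as in Section 4.1. The definitions imply

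$$
a\eta_1+b\eta_2+c\eta_3=0,\qquad bc\,\eta_1+ca\,\eta_2+ab\,\eta_3=P .\tag{A.3}
$$

In dimensional regularisation there are no poles at $d=3$. An integral with numerator $\mathcal N$ is therefore a combination of the scalar triangle $1/(8\omega_1\omega_2\omega_3)$ and three bubbles, whose coefficients follow from the cuts as in [24].

The triangle coefficient is the average of $\mathcal N$ over the two triple cuts. The double cut of leg 3 is the circle average of $\mathcal N/\ell_c^2$. We evaluate it as the mean of the inner and outer residues. The poles of $1/\ell_c^2$ give the triangle, and $w=0,\infty$ give the bubble. Since $dw/w=dp/(ab)$, the integral is

$$
\frac1{16}\sum_{\text{triple cuts}}\frac{\mathcal N}{\omega_1\omega_2\omega_3}
+\frac1{16}\bigg(\sum_{\eta_3=\pm\omega_3}\Big[\!\!\Big[\frac{\mathcal N}{\omega_3\,ab\,\ell_c^2}\Big]\!\!\Big]+\text{cyclic}\bigg).\tag{A.4}
$$

Put

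$$
f=\omega_1a+\omega_2b+\omega_3c,\qquad g=\omega_1bc+\omega_2ca+\omega_3ab,\qquad C_i=\omega_i+\eta_i .
$$

On the cut $\eta_3=\omega_3$ we have $\ell_c^2/c^2=(\omega_1^2-\eta_1^2)/\beta_1=-(\omega_2^2-\eta_2^2)/\beta_2$. Hence

$$
\chi\equiv\frac{c^2C_1C_2}{\ell_c^2}=\frac{\beta_1C_2}{\omega_1-\eta_1}=-\frac{\beta_2C_1}{\omega_2-\eta_2}.
$$

By (A.3), $f=a(\omega_1-\eta_1)+b(\omega_2-\eta_2)$ on this cut. Using (A.3) once more,

$$
\chi f=a\beta_1C_2-b\beta_2C_1=c(g+P)-abf .
$$

That is,

$$
\frac{C_1C_2}{ab\,\ell_c^2}=K-\frac1{c^2}.\tag{A.5}
$$

For signs $\tau=(\tau_1,\tau_2,\tau_3)$, let $M^\tau=\prod M_i^{\tau_i}$, and let $K^\tau$ be $K$ with $\omega_i\to\tau_i\omega_i$. We set aside the constant factors in the fermion vertices and the loop sign. By (A.2) and (A.5), the bubble of leg 3 is

$$
\text{boson: }\ \frac1{64}\sum_\tau\tau_1\tau_2\,[\![M^\tau(K^\tau-c^{-2})]\!],\qquad\quad
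\text{fermion: }\ \frac1{64}\sum_\tau\tau_3\,[\![M^\tau K^\tau]\!].
$$

For the fermion, the $\hat z$ term in $\hat\ell_c$ has cancelled $c^{-2}$. For the boson, the $c^{-2}$ terms add up to $-\frac12\sigma_1\sigma_2[\![ab\,u_1u_2t_3]\!]$, which the contact vertex cancels.

For the triangle term, note that $a\to-a$ flips $\tau_2$ and $\tau_3$, and similarly for $b$ and $c$. So $\sum_\tau M^\tau K^\tau$ and $\sum_\tau\tau_1\tau_2\tau_3M^\tau K^\tau$ are rational in $p$, with no poles at $abc=0$.

Momentum conservation gives $P^2=-\beta_1\beta_2\beta_3\sum_i\omega_i^2/\beta_i$, which makes $g^2-P^2$ divisible by $f$. The poles of $K$ are therefore at $f=0$, $g=P$. By (A.3) these are the triple cuts. The residue of $K$ there is 4, since $abc\,\partial_pf=g/2$. So the triangle terms of the boson and the fermion are $\frac1{64}[\![\,\cdot\,]\!]$ of these two sums respectively.

Altogether, $\frac1{64}[\![M^\tau K^\tau]\!]$ has the coefficient

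$$
\text{boson: }\ 1+\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1,\qquad\quad
\text{fermion: }\ \tau_1+\tau_2+\tau_3+\tau_1\tau_2\tau_3 .
$$

Both vanish unless the three signs are equal. Adding the second ordering and restoring the fermion factors, we obtain $V+\bar V$ for the boson and $i^{\nu-1}(V-\bar V)$ for the fermion. This is (4.3) at $\theta=0$ and $\theta=\pi/2$.

## B Physical points on the singular hypersurfaces

The variety $\mathcal Y$ is a complete intersection. It is singular only where some $k_i=0$, or where all the $k_i$ are null and parallel. These sets have codimension at least two, so $\mathcal Y$ is normal by Serre's criterion. A rational function on $\mathcal Y$ with no poles in codimension one is therefore a polynomial.

We cover the preimage of each hypersurface in $\mathcal Y$ by irreducible families, each containing a physical point.

Inside a group of two or more legs, the momenta are free apart from their sum. Their squares are distinct irreducible polynomials, so adjoining the corresponding $\omega_i$ keeps a family irreducible. We can then take these momenta real and generic, with positive energies. It remains to treat the legs that form a group on their own.

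**$Z_2$.** Write $K_1=\lambda\lambda$ in terms of a spinor. If the group is a single leg, its energy is zero. The point $\lambda=0$ is physical. This argument also applies for $n=3$, as used in Section 4.2.

**$Z_3$.** The $K_a$ lie in a null plane, so $K_a=\alpha_ae'+\gamma_az'$, where $(e',z')$ runs over the $SO(3,\mathbb C)$ orbit of $(e,z)$. A single leg has $\omega_a=\pm\alpha_a$, and each choice of signs is an irreducible family. It contains a physical point with $\gamma_a=0$, $e'$ real, and real $\alpha_a$ of the required signs. This is compatible with $\sum\alpha_a=0$, because for $n\geq4$ at most two of the groups are single legs.

**$Z_4$.** Write $y_a=\lambda_a\lambda_a$, normalised so that $(y_a-y_b)^2=\langle ab\rangle^2$. A single leg has $\omega_a=\pm\langle a\,a{+}1\rangle$, and each choice of signs is an irreducible family. Take

$$
y_a=(\cos\phi_a,\sin\phi_a,i),\qquad\langle ab\rangle=2\sin\frac{\phi_a-\phi_b}2 .
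$$

The $K_a$ are then real chords of a circle. Shifting one $\phi_a$ by $2\pi$ flips two adjacent signs. The product $\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle$ is negative for $\phi_1<\phi_2<\phi_3<\phi_4$ in $[0,2\pi)$, and positive if $\phi_3$ and $\phi_4$ are exchanged. So every choice of signs is realised at a physical point.

## References

[1] S. Giombi, S. Minwalla, S. Prakash, S. Trivedi, S. Wadia and X. Yin, arXiv:1110.4386.

[2] O. Aharony, G. Gur-Ari and R. Yacoby, arXiv:1110.4382.

[3] S. Giombi, S. Prakash and X. Yin, arXiv:1104.4317.

[4] J. Maldacena and A. Zhiboedov, arXiv:1204.3882.

[5] S. Jain and R. R. John, arXiv:2107.00695.

[6] S. Caron-Huot and Y.-Z. Li, arXiv:2102.08160.

[7] E. Skvortsov, arXiv:1811.12333.

[8] Y. Gandhi, S. Jain and R. R. John, arXiv:2106.09043.

[9] O. Aharony, R. R. Kalloor and T. Kukolj, arXiv:2405.01647.

[10] S. Jain, Dhruva K. S. and E. Skvortsov, arXiv:2405.00773.

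[11] G. J. Turiaci and A. Zhiboedov, arXiv:1802.04390.

[12] Z. Li, arXiv:1906.05834.

[13] J. A. Silva, arXiv:2103.00275.

[14] R. R. Kalloor, arXiv:1910.14617.

[15] T. Kukolj, arXiv:2406.17011.

[16] P. Jain, S. Jain, B. Sahoo, Dhruva K. S. and A. Zade, arXiv:2207.05101.

[17] S. De and H. Lee, arXiv:2608.05278.

[18] Y.-t. Huang, C.-K. Kuo, Y. Liu and J. Mei, arXiv:2612.47181.

[19] E. Skvortsov and R. Van Dongen, arXiv:2605.30276.

[20] A. Sharapov and E. Skvortsov, arXiv:2612.45475.

[21] D. Meltzer and A. Sivaramakrishnan, arXiv:2008.11730; D. Meltzer, arXiv:2103.15839.

[22] S. Jain, R. R. John and V. Malvimat, arXiv:2008.08610.

[23] J. Maldacena and A. Zhiboedov, arXiv:1112.1016.

[24] D. Forde, arXiv:0704.1835.
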